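\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\per}{\operatorname{per}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Contractions of ball-polyhedra and inequalities for surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine how much perimeter an intersection of disks can lose
  when the centers are contracted. For any number of disks with
  arbitrary radii, more than half of the perimeter remains, and the
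  fraction one half is best possible. For congruent disks at least
  three fifths remains. Alexander conjectured that in this case
  nothing is lost; we do not settle that conjecture. The proofs
  compare volumes after all radii are enlarged by a common amount. In
  $\R^n$ they show that surface area drops by a factor of at most
  $e^2\sqrt n$, and by a factor less than $e$ if the Kneser--Poulsen
  conjecture holds.
\end{abstract}

\section{Introduction}

This paper concerns the effect of a contraction of the centers on the
surface area of an intersection of balls. Let $x=(x_1,\ldots,x_N)$ and
$y=(y_1,\ldots,y_N)$ be configurations in $\R^n$, $n\gr2$. Recall that
$y$ is a {\it contraction} of $x$ if
\begin{equation*}
  \abs{y_i-y_j}\ls\abs{x_i-x_j}\quad\quad(1\ls i,j\ls N).
\end{equation*}
Given radii $r_1,\ldots,r_N>0$, we form the {\it ball-polyhedra}
\begin{equation*}
  K_x=\bigcap_{i=1}^N B(x_i,r_i),\qquad K_y=\bigcap_{i=1}^N B(y_i,r_i),
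\end{equation*}
where $B(z,r)$ is the closed Euclidean ball with center $z$ and radius
$r$. The Kneser--Poulsen conjecture for intersections predicts that
their volumes satisfy
\begin{equation}
  \label{eqn:KP}
  \abs{K_x}\ls\abs{K_y}.
\end{equation}
Csik\'os \cite{Csikos} proved \eqref{eqn:KP} when the contraction can
be carried out continuously. Bezdek and Connelly \cite{BC} proved it
in the plane, and for $N\ls n+3$ in general. The latter range was
recently extended to $N\ls n+4$ by Wu and Peng \cite{WP} and to
$N\ls n+5$ by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}.

Much less is known about the boundary. In 1985, Alexander
\cite{Alexander} conjectured that for congruent disks in the plane,
\begin{equation}
  \label{eqn:Alexander}
  \per(K_x)\ls\per(K_y).
\end{equation}
Bezdek, Connelly and Csik\'os \cite{BCC} confirmed this for continuous
contractions and for $N\ls4$. Bezdek \cite{Bezdek} confirmed it for
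{\it uniform} contractions, i.e., when a single number separates all
the distances in $y$ from all the distances in $x$. The corresponding
question for the intrinsic volumes of intersections of congruent balls
in $\R^n$ was raised by Bezdek and Nasz\'odi \cite{BN}. It includes
the case of surface area $S$, which is listed as open for every
$n\gr2$ in the survey \cite{BLN}.

Unlike \eqref{eqn:KP}, inequality \eqref{eqn:Alexander} is sensitive
to the radii. It is shown in \cite{BCC} that it fails for incongruent
disks, even under continuous contractions. One is thus led to ask by
how much it can fail, and whether the loss stays bounded as the number
of disks grows. The positive results above all restrict either $N$ or
the type of contraction, and we are not aware of an earlier bound on
the ratio of the perimeters that is free of such restrictions. Our
first result answers the question completely.

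\begin{theorem}
  \label{thm:plane}
  Let $N\gr1$ and $r_1,\ldots,r_N>0$, and let $y$ be a contraction of
  $x$ in $\R^2$. Then
  \begin{equation}
    \label{eqn:plane}
    \per(K_x)\ls 2\per(K_y).
  \end{equation}
  The inequality is strict if $K_x$ has interior points. The constant
  $2$ cannot be lowered, even for continuous contractions of three
  disks.
\end{theorem}

We prove a more precise estimate, in which the loss of perimeter is
controlled by the gain in area and the angles of $K_y$ (see Theorem
\ref{thm:main}). Only sharp vertices can bring the ratio close to $2$.
When the disks are congruent, a sharp vertex allows one to discard all
but four of them. This gives a constant smaller than the optimal one
for arbitrary radii.

\begin{theorem}
  \label{thm:congruent}
  Let $N\gr1$ and $r_1=\cdots=r_N>0$, and let $y$ be a contraction of
  $x$ in $\R^2$. Then
  \begin{equation*}
    \per(K_x)\ls \tfrac53\per(K_y).
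  \end{equation*}
\end{theorem}

Theorem \ref{thm:congruent} falls short of Alexander's conjecture,
which asks for the constant $1$ and remains open.

The proofs use \eqref{eqn:KP} not for the given radii but for the
radii $r_i+t$. As $t$ increases, the first intersection gains volume
at least as fast as a parallel body of $K_x$. The growth of the second
is limited by Minkowski's inequality for mixed volumes. A suitable
choice of $t$ then eliminates the volumes and leaves a comparison of
surface areas. This works in all dimensions, and it tolerates a loss
in \eqref{eqn:KP}.

\begin{theorem}
  \label{thm:space}
  Let $n\gr2$, $N\gr1$ and $r_1,\ldots,r_N>0$, and let $y$ be a
  contraction of $x$ in $\R^n$. Then
  \begin{equation}
    \label{eqn:space}
    S(K_x)\ls e^2\sqrt n\,S(K_y).
  \end{equation}
  If $N\ls n+5$, or the contraction is continuous, or the contraction
  is uniform and the balls are congruent, then
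  \begin{equation}
    \label{eqn:space_e}
    S(K_x)\ls\left(\frac{n}{n-1}\right)^{n-1}S(K_y)\ls e\,S(K_y).
  \end{equation}
  If the Kneser--Poulsen conjecture is true in $\R^n$, then
  \eqref{eqn:space_e} holds for all contractions. For arbitrary radii,
  no constant smaller than $2$ is valid in any dimension.
\end{theorem}

The paper is organized as follows. Notation and the results that we
quote are collected in \S\ref{section:prelim}. In
\S\ref{section:transfer} we pass from volume to surface area and give
the example behind the sharpness claims. Theorems \ref{thm:plane} and
\ref{thm:congruent} are proved in \S\ref{section:plane}, and Theorem
\ref{thm:space} in \S\ref{section:space}.

\section{Preliminaries}
\label{section:prelim}

The inner product on $\R^n$ is denoted by $\ip{\cdot}{\cdot}$, and
$\abs{\cdot}$ stands for both the Euclidean norm and Lebesgue measure.
We put $B=B(0,1)$ and write $e_1,\ldots,e_n$ for the standard basis.
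The support function of a non-empty compact convex set $K$ is
$h_K(u)=\max_{z\in K}\ip{z}{u}$. We call $K$ a convex body if it has
interior points. For the facts in the next two paragraphs, see
\cite{Schneider}.

The surface area $S(K)$ is the coefficient of $t$ in the Steiner
polynomial $\abs{K+tB}$, and $S(\emptyset)=0$. In the plane we write
$\per$ for $S$, so that a segment has perimeter twice its length. The
functional $S$ is monotone under inclusion and continuous in the
Hausdorff metric. For non-empty $K$ and $t\gr0$,
\begin{equation}
  \label{eqn:Steiner}
  \abs{K+tB}\gr\abs{K}+tS(K),
\end{equation}
and when $n=2$ one has $\abs{K+tB}=\abs{K}+t\per(K)+\pi t^2$.

A boundary point $z$ of a convex body $K$ is {\it regular} if $K$ has
a unique outer unit normal $\nu(z)$ there. Almost all boundary points
are regular with respect to Hausdorff measure $\mathcal H^{n-1}$. For
a second convex body $L$, the mixed volume $V(K,\ldots,K,L)$ is given
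by
\begin{equation}
  \label{eqn:mixed}
  V(K,\ldots,K,L)=\frac1n\int_{\partial K}h_L(\nu(z))\,d\mathcal H^{n-1}(z).
\end{equation}
It equals $\abs K$ when $L=K$, and Minkowski's inequality states that
\begin{equation}
  \label{eqn:Minkowski}
  V(K,\ldots,K,L)^n\gr\abs{K}^{n-1}\abs{L}.
\end{equation}
In the plane, $\abs{K+tL}=\abs K+2tV(K,L)+t^2\abs L$.

If a ball-polyhedron contains two distinct points, then their midpoint
is interior to each of the balls. Hence a ball-polyhedron is empty, a
point or a convex body, and in the first two cases its surface area is
zero. We may therefore always assume that $K_x$ is a convex body. For
$t\gr0$, set
\begin{equation*}
  K_x(t)=\bigcap_{i=1}^N B(x_i,r_i+t),
\end{equation*}
and define $K_y(t)$ in the same way.

A contraction is {\it continuous} if $x$ can be moved continuously to
$y$ within $\R^n$ so that no distance ever increases. It is {\it
uniform} if $\abs{y_i-y_j}\ls a\ls\abs{x_i-x_j}$ for some $a>0$ and
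all $i\neq j$. We will use the following known cases of \eqref{eqn:KP}
and \eqref{eqn:Alexander}.

\begin{theorem}
  \label{thm:known}
  Let $y$ be a contraction of $x$ in $\R^n$. Then
  $\abs{K_x}\ls\abs{K_y}$ under each of the following conditions:
  \begin{itemize}
  \item[(a)] $n=2$ {\rm(Bezdek and Connelly \cite{BC})};
  \item[(b)] the contraction is continuous {\rm(Csik\'os
    \cite{Csikos})};
  \item[(c)] $n\gr3$ and $N\ls n+5$ {\rm(\cite[Theorem 1.1]{ABPR})};
  \item[(d)] the contraction is uniform and $r_1=\cdots=r_N$
    {\rm(\cite[Theorem 1.2]{ABPR})}.
  \end{itemize}
\end{theorem}

\begin{theorem}[Bezdek, Connelly and Csik\'os \cite{BCC}]
  \label{thm:four}
  If $y$ is a contraction of $x$ in $\R^2$, $N\ls4$ and
  $r_1=\cdots=r_N$, then $\per(K_x)\ls\per(K_y)$.
\end{theorem}

\section{From volume to surface area}
\label{section:transfer}

In this section we prove a general statement that converts volume
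comparisons into surface area comparisons. Bezdek and Connelly
\cite{BC} went in the opposite direction: they obtained
\eqref{eqn:KP} in the plane from an inequality for weighted surface
area in $\R^4$.

\begin{proposition}
  \label{prop:transfer}
  Let $x$ and $y$ be configurations in $\R^n$ and let $c>0$. Assume
  that $\abs{K_x(t)}\ls c\abs{K_y(t)}$ for all $t\gr0$. Then
  \begin{equation*}
    S(K_x)\ls c\left(\frac{n}{n-1}\right)^{n-1}S(K_y).
  \end{equation*}
\end{proposition}

The proof rests on the following bound for the growth of a
ball-polyhedron.

\begin{lemma}
  \label{lemma:growth}
  If $K=K_y$ is a convex body, then for all $t\gr0$,
  \begin{equation*}
    \abs{K_y(t)}\ls\abs{K}\left(1+\frac{tS(K)}{n\abs K}\right)^n.
  \end{equation*}
\end{lemma}

\begin{proof}
  Suppose that $z\in K\cap\partial B(y_i,r_i)$ and put
  $u=(z-y_i)/r_i$. Since $z\in K\subseteq B(y_i,r_i)$, we have
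  $h_K(u)=\ip{y_i}{u}+r_i$. Since $K_y(t)\subseteq B(y_i,r_i+t)$, it
  follows that
  \begin{equation}
    \label{eqn:support}
    h_{K_y(t)}(u)\ls h_K(u)+t.
  \end{equation}
  Every boundary point of $K$ lies on one of the spheres, so
  \eqref{eqn:support} holds with $u=\nu(z)$ at each regular point $z$.
  By \eqref{eqn:mixed},
  \begin{equation*}
    V(K,\ldots,K,K_y(t))\ls\abs K+\frac tn S(K).
  \end{equation*}
  The lemma now follows from \eqref{eqn:Minkowski}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
  We may assume that $K_x$ is a convex body. The hypothesis at $t=0$
  shows that $K=K_y$ is a convex body too. By the triangle inequality,
  \begin{equation}
    \label{eqn:parallel}
    K_x+tB\subseteq K_x(t).
  \end{equation}
  Thus \eqref{eqn:Steiner} and Lemma \ref{lemma:growth} give, for
  $t>0$,
  \begin{equation*}
    S(K_x)\ls\frac{\abs{K_x(t)}}{t}\ls
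    \frac{c\abs K}{t}\left(1+\frac{tS(K)}{n\abs K}\right)^n.
  \end{equation*}
  It remains to take $t=\dfrac{n\abs K}{(n-1)S(K)}$.
\end{proof}

We turn to the lower bound for the constant. As in the work of Paouris
and Pivovarov on Wulff shapes \cite[\S4]{PP}, we replace halfspaces by
tangent balls of large radius.

\begin{proposition}
  \label{prop:example}
  Let $n\gr2$ and $c<2$. There are three balls in $\R^n$ and a
  continuous contraction of their centers for which
  $S(K_x)>c\,S(K_y)$.
\end{proposition}

\begin{proof}
  Let $0<\eps<R$ and $0\ls\theta<\pi/2$, and put
  $u_\pm(\theta)=\sin\theta\,e_1\pm\cos\theta\,e_n$. Consider
  \begin{equation*}
    L(R,\eps,\theta)=B\cap B\bigl((R-\eps)u_+(\theta),R\bigr)
    \cap B\bigl((R-\eps)u_-(\theta),R\bigr).
  \end{equation*}
  The distances between the three centers are $R-\eps$, $R-\eps$ and
  $2(R-\eps)\cos\theta$. Hence increasing $\theta$ is a continuous
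  contraction. We will take $K_x=L(R,\eps,0)$ and
  $K_y=L(R,\eps,\theta)$ with $\theta>0$.

  For a unit vector $u$, the balls $B((R-\eps)u,R)$ increase with $R$.
  Their union contains the open halfspace $\{\ip{z}{u}>-\eps\}$ and
  lies in its closure. So as $R\to\infty$, the body $L(R,\eps,\theta)$
  converges in the Hausdorff metric to
  \begin{equation*}
    M(\eps,\theta)=\{z\in B:\ \abs{z_n}\cos\theta\ls\eps+z_1\sin\theta\}.
  \end{equation*}
  As $\eps\downarrow0$, these sets decrease to $M(0,\theta)$. The set
  $M(0,0)$ is the flat disk $D=B\cap e_n^\perp$. On the other hand, as
  $\theta\downarrow0$ the wedges $M(0,\theta)$ decrease to the half
  disk $D_+=\{z\in D:z_1\gr0\}$. By continuity of surface area,
  \begin{equation*}
    \lim_{\theta\downarrow0}\,\lim_{\eps\downarrow0}\,\lim_{R\to\infty}
    \frac{S(L(R,\eps,0))}{S(L(R,\eps,\theta))}
    =\frac{S(D)}{S(D_+)}
    =\frac{2\mathcal H^{n-1}(D)}{2\mathcal H^{n-1}(D_+)}=2.\qedhere
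  \end{equation*}
\end{proof}

\section{Extremal inequalities in the plane}
\label{section:plane}

Inequality \eqref{eqn:plane} already follows from Proposition
\ref{prop:transfer} and Theorem \ref{thm:known}(a). Here we prove a
stronger version that takes the shape of $K_y$ into account.

Let $K=K_y$ be a convex body in $\R^2$. The normal cone of $K$ at a
boundary point $z$ is generated by the vectors $z-y_i$ for which
$\abs{z-y_i}=r_i$. A boundary point that is not regular therefore lies
on two distinct circles, and there are finitely many such points
$z_1,\ldots,z_m$. We call them {\it vertices}, and we allow $m=0$. The
outer unit normals at $z_j$ form a closed arc $\Gamma_j\subseteq S^1$,
whose length $\gamma_j\in(0,\pi)$ is the {\it exterior angle} at
$z_j$. These arcs have disjoint interiors, so $\sum_j\gamma_j\ls2\pi$.
Define
\begin{equation}
  \label{eqn:tau}
  \tau(K)=\pi+\sum_{j=1}^m\left(\tan\frac{\gamma_j}{2}-\frac{\gamma_j}{2}\right).
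\end{equation}

\begin{theorem}
  \label{thm:main}
  Let $r_1,\ldots,r_N>0$ and let $y$ be a contraction of $x$ in
  $\R^2$. Assume that $K_x$ is a convex body. Then $K_y$ is a convex
  body, and with $\tau=\tau(K_y)$ we have
  \begin{equation}
    \label{eqn:main_a}
    \per(K_x)-\per(K_y)\ls2\sqrt{(\tau-\pi)\bigl(\abs{K_y}-\abs{K_x}\bigr)}.
  \end{equation}
  Consequently,
  \begin{equation}
    \label{eqn:main_b}
    \per(K_x)\ls\left(1+\sqrt{1-\frac{\pi}{\tau}}\,\right)\per(K_y).
  \end{equation}
\end{theorem}

We need a planar refinement of Lemma \ref{lemma:growth}. The auxiliary
body $T$ in its proof is the form body of $K$, familiar from the
theory of inner parallel bodies (see \cite{Schneider}).

\begin{lemma}
  \label{lemma:form}
  Let $K=K_y$ be a convex body in $\R^2$ and let $\tau=\tau(K)$. Then
  $4\tau\abs K\ls\per(K)^2$, and for all $t\gr0$,
  \begin{equation*}
    \abs{K_y(t)}\ls\abs K+t\per(K)+\tau t^2.
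  \end{equation*}
\end{lemma}

\begin{proof}
  Let $u_j^-$ and $u_j^+$ be the endpoints of $\Gamma_j$, and let
  $v_j$ be the point with $\ip{v_j}{u_j^-}=\ip{v_j}{u_j^+}=1$. Set
  \begin{equation*}
    T=\conv\bigl(B\cup\{v_1,\ldots,v_m\}\bigr),
  \end{equation*}
  and let $\Omega$ be the set obtained from $S^1$ by removing the
  interiors of the arcs $\Gamma_j$. For $u\in S^1$, we have
  $\ip{v_j}{u}>1$ exactly when $u$ is interior to $\Gamma_j$. Hence
  $h_T=1$ on $\Omega$ and $h_T(u)=\ip{v_j}{u}$ on $\Gamma_j$. The body
  $T$ arises from $B$ by replacing, for each $j$, a sector of area
  $\gamma_j/2$ with a kite of area $\tan(\gamma_j/2)$. Thus
  $\abs T=\tau$.

  Normals at regular points of $K$ belong to $\Omega$, so
  \eqref{eqn:mixed} gives $2V(K,T)=\per(K)$. The inequality
  $4\tau\abs K\ls\per(K)^2$ is now \eqref{eqn:Minkowski} with $L=T$.
  Since $\abs{K+tT}=\abs K+t\per(K)+\tau t^2$, it remains to show that
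  $K_y(t)\subseteq K+tT$, i.e., that
  \begin{equation}
    \label{eqn:inclusion}
    h_{K_y(t)}(u)\ls h_K(u)+t\,h_T(u)\quad\quad(u\in S^1).
  \end{equation}

  Each $u\in\Omega$ is either the normal at a regular point or an
  extreme normal at a vertex. In both cases $u=(z-y_i)/r_i$ for some
  $i$ and some $z\in K\cap\partial B(y_i,r_i)$, and
  \eqref{eqn:inclusion} follows from \eqref{eqn:support}. If
  $u\in\Gamma_j$, write $u=a u_j^-+b u_j^+$ with $a,b\gr0$, which is
  possible because $\gamma_j<\pi$. As $u_j^\pm\in\Omega$, sublinearity
  of support functions yields
  \begin{align*}
    h_{K_y(t)}(u)&\ls a\bigl(h_K(u_j^-)+t\bigr)+b\bigl(h_K(u_j^+)+t\bigr)\\
    &=\ip{z_j+tv_j}{u}=h_K(u)+t\,h_T(u).
  \end{align*}
  This proves \eqref{eqn:inclusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Theorem \ref{thm:known}(a), $\abs{K_x(t)}\ls\abs{K_y(t)}$ for all
  $t\gr0$. In particular, $K_y$ is a convex body. Using
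  \eqref{eqn:parallel} on the left and Lemma \ref{lemma:form} on the
  right, we get
  \begin{equation*}
    \abs{K_x}+t\per(K_x)+\pi t^2\ls\abs{K_y}+t\per(K_y)+\tau t^2.
  \end{equation*}
  Thus for every $t>0$,
  \begin{equation*}
    \per(K_x)-\per(K_y)\ls\frac{\abs{K_y}-\abs{K_x}}{t}+(\tau-\pi)t.
  \end{equation*}
  Taking the infimum over $t$ gives \eqref{eqn:main_a}. By Lemma
  \ref{lemma:form},
  \begin{equation*}
    \abs{K_y}-\abs{K_x}\ls\abs{K_y}\ls\frac{\per(K_y)^2}{4\tau},
  \end{equation*}
  and inserting this in \eqref{eqn:main_a} gives \eqref{eqn:main_b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
  If $K_x$ is a convex body, then \eqref{eqn:main_b} applies, and its
  constant is strictly less than $2$. Otherwise $\per(K_x)=0$. The
  sharpness claim is Proposition \ref{prop:example} with $n=2$.
\end{proof}

The constant in \eqref{eqn:main_b} can be estimated by the largest
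exterior angle alone, whatever the number of vertices.

\begin{corollary}
  \label{cor:angle}
  In the setting of Theorem \ref{thm:main}, let $\gamma\in(0,\pi)$ and
  suppose that no exterior angle of $K_y$ exceeds $\gamma$. Then
  \begin{equation*}
    \per(K_x)\ls\left(1+\sqrt{1-\frac{\gamma}{2\tan(\gamma/2)}}\,\right)\per(K_y).
  \end{equation*}
\end{corollary}

\begin{proof}
  The function $s\mapsto\tan(s/2)/s$ is increasing on $(0,\pi)$ and
  greater than $1/2$. Since $\sum_j\gamma_j\ls2\pi$,
  \begin{equation*}
    \tau(K_y)\ls\pi+\left(\frac{\tan(\gamma/2)}{\gamma}-\frac12\right)2\pi
    =\frac{2\pi\tan(\gamma/2)}{\gamma}.
  \end{equation*}
  Now apply \eqref{eqn:main_b}.
\end{proof}

For congruent disks there is a complementary estimate, which improves
as the largest angle grows.

\begin{lemma}
  \label{lemma:sharp}
  Let $r_1=\cdots=r_N$ and let $y$ be a contraction of $x$ in $\R^2$.
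  Suppose that $K_y$ is a convex body having a vertex with exterior
  angle $\pi-2\beta$. Then
  \begin{equation*}
    \per(K_x)\ls(\sec\beta+\tan\beta)\per(K_y).
  \end{equation*}
\end{lemma}

\begin{proof}
  Place the origin at the vertex. The two extreme normals there are
  normals of two of the disks, say those with indices $i_1$ and $i_2$.
  The intersection of these two disks lies in a wedge $W$ with apex
  $0$ and opening angle $2\beta$. Let $e$ be the unit vector along the
  bisector of $W$, put $H=h_{K_y}(e)$, and choose $z\in K_y$ with
  $\ip{z}{e}=H$. Since $K_y$ contains the segment $[0,z]$,
  \begin{equation}
    \label{eqn:H}
    \per(K_y)\gr2H.
  \end{equation}

  The vector $e$ belongs to the normal cone of $K_y$ at $z$. Hence
  $e=a(z-y_{i_3})+b(z-y_{i_4})$ with $a,b\gr0$, where the circles with
  indices $i_3$ and $i_4$ (possibly equal) pass through $z$. Any point
  $w$ in both of the corresponding disks satisfies
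  $\ip{w-z}{z-y_{i_k}}\ls0$ for $k=3,4$, and so $\ip{w}{e}\ls H$.

  Let $I=\{i_1,i_2,i_3,i_4\}$. We have shown that
  $\bigcap_{i\in I}B(y_i,r_i)$ lies in the triangle
  $\{w\in W:\ip{w}{e}\ls H\}$, whose perimeter is
  $2H(\sec\beta+\tan\beta)$. By monotonicity of perimeter and Theorem
  \ref{thm:four},
  \begin{align*}
    \per(K_x)&\ls\per\Bigl(\bigcap_{i\in I}B(x_i,r_i)\Bigr)
    \ls\per\Bigl(\bigcap_{i\in I}B(y_i,r_i)\Bigr)\\
    &\ls2H(\sec\beta+\tan\beta).
  \end{align*}
  The lemma follows from \eqref{eqn:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:congruent}]
  We may assume that $K_x$, and hence $K_y$, is a convex body. Let
  $\gamma=2\arctan(15/8)$. As $15/8>\sqrt3$, we have $\gamma>2\pi/3$.

  Suppose first that no exterior angle of $K_y$ exceeds $\gamma$.
  Since
  \begin{equation*}
    \frac{\gamma}{2\tan(\gamma/2)}>\frac{2\pi}{3}\cdot\frac{4}{15}
    =\frac{8\pi}{45}>\frac59,
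  \end{equation*}
  the constant in Corollary \ref{cor:angle} is less than
  $1+\sqrt{4/9}=5/3$.

  Otherwise some exterior angle $\pi-2\beta$ exceeds $\gamma$. Then
  $\tan\beta<8/15$ and $\sec\beta<17/15$, so the constant in Lemma
  \ref{lemma:sharp} is less than $25/15=5/3$.
\end{proof}

\section{Inequalities in higher dimensions}
\label{section:space}

To use Proposition \ref{prop:transfer} for an arbitrary contraction in
$\R^n$, we need a substitute for \eqref{eqn:KP}. We obtain one by
lifting to $\R^{2n}$, as in \cite{Alexander} and \cite{BC}, and
integrating out the extra coordinates against a Gaussian weight. For
earlier uses of Gaussian integrals in connection with the
Kneser--Poulsen conjecture, see Gordon and Meyer \cite{GM} and
Aishwarya and Li \cite{AL}.

\begin{lemma}
  \label{lemma:Gauss}
  Let $r_1,\ldots,r_N>0$ and let $y$ be a contraction of $x$ in
  $\R^n$. Then
  \begin{equation*}
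    \abs{K_x}\ls\frac{n!\,e^n}{n^n}\,\abs{K_y}\ls e\sqrt n\,\abs{K_y}.
  \end{equation*}
\end{lemma}

\begin{proof}
  We may assume that $K_x$ is a convex body. Put
  \begin{equation*}
    \psi_x(z)=\max_{i\ls N}\bigl(\abs{z-x_i}^2-r_i^2\bigr),
  \end{equation*}
  and define $\psi_y$ likewise. These functions are convex,
  $K_x=\{\psi_x\ls0\}$, and $\min\psi_x<0$.

  For $0\ls\theta\ls\pi/2$, the points
  $(\cos\theta\,x_i,\sin\theta\,y_i)$ describe a continuous
  contraction in $\R^{2n}$. We apply Theorem \ref{thm:known}(b) to it,
  with radii $\sqrt{r_i^2+s}$. This gives
  \begin{equation}
    \label{eqn:lift}
    \bigl|\{(z,w):\psi_x(z)+\abs w^2\ls s\}\bigr|\ls
    \bigl|\{(z,w):\psi_y(z)+\abs w^2\ls s\}\bigr|
  \end{equation}
  for all $s\in\R$; if $r_i^2+s\ls0$ for some $i$, both sides vanish.
  Taking $s=0$, we see that $\min\psi_y<0$. Next, let $\lambda>0$,
  multiply \eqref{eqn:lift} by $\lambda e^{-\lambda s}$ and integrate
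  over $s\in\R$. After cancelling the factor
  $\int_{\R^n}e^{-\lambda\abs w^2}dw$, we get
  \begin{equation}
    \label{eqn:Laplace}
    \abs{K_x}\ls\int_{\R^n}e^{-\lambda\psi_x(z)}dz
    \ls\int_{\R^n}e^{-\lambda\psi_y(z)}dz.
  \end{equation}

  Let $v(s)=\abs{\{\psi_y\ls s\}}$. By the Brunn--Minkowski
  inequality, $v^{1/n}$ is concave on $[\min\psi_y,\infty)$, an
  interval with $0$ in its interior. As $v$ is unbounded, a supporting
  line of $v^{1/n}$ at $0$ has positive slope. Thus for some
  $\sigma>0$,
  \begin{equation*}
    v(s)\ls\abs{K_y}\,(1+s/\sigma)_+^n\quad\quad(s\in\R).
  \end{equation*}
  It follows that
  \begin{equation*}
    \int_{\R^n}e^{-\lambda\psi_y(z)}dz
    =\lambda\int_\R e^{-\lambda s}v(s)\,ds
    \ls\abs{K_y}\,\frac{n!\,e^{\lambda\sigma}}{(\lambda\sigma)^n}.
  \end{equation*}
  We choose $\lambda=n/\sigma$ and combine this with
  \eqref{eqn:Laplace}. The second inequality of the lemma is the
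  standard bound $n!\ls e\,n^{n+1/2}e^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
  Lemma \ref{lemma:Gauss}, applied with the radii $r_i+t$, verifies
  the hypothesis of Proposition \ref{prop:transfer} with
  $c=e\sqrt n$. Since $(n/(n-1))^{n-1}<e$, this proves
  \eqref{eqn:space}.

  Each of the conditions in Theorem \ref{thm:known} is preserved when
  all radii are increased by $t$. So under the assumptions for
  \eqref{eqn:space_e}, we can take $c=1$ in Proposition
  \ref{prop:transfer}. The same is true for every contraction if
  \eqref{eqn:KP} holds in $\R^n$ for all radii. The last assertion is
  Proposition \ref{prop:example}.
\end{proof}

\begin{remark}
  For $n=2$ the constant $(n/(n-1))^{n-1}$ equals $2$ and is optimal.
  For $n\gr3$ we have not determined the best constant in
  \eqref{eqn:space}, and we know of no example in which the ratio
  $S(K_x)/S(K_y)$ exceeds $2$.
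\end{remark}

\end{document}
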